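\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Derived subgroups of big actions in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a curve of genus $g\ge2$ in characteristic $p$ and let $G$ be a $p$-group of automorphisms of $X$. The action is called big if $|G|>2pg/(p-1)$. We show that every finite $p$-group $P$ embeds in the derived subgroup of a big action. One can require that $|G|\ge g^{1+c}$, with $c>0$ depending only on $P$. Alternatively, one can require that $X$ be defined over a field $\F_q$ which is independent of $P$, and have at least $\frac13p^{-8}\sqrt q\,g$ rational points. We also show that every finite $p$-group is a quotient of the derived subgroup of a big action.
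\end{abstract}

\section{Introduction}

Let $X$ be a curve of genus $g\ge2$ over an algebraically closed field of characteristic $p$, and let $G$ be a $p$-group of automorphisms of $X$. Lehr and Matignon \cite{LM} call $(X,G)$ a big action if $|G|>2pg/(p-1)$. In this case the quotient of $X$ by the derived subgroup $G'=[G,G]$ is a projective line, on which $G/G'$ acts by translations. The study of big actions therefore centers on the group $G'$.

Matignon and Rocher \cite{MR} found restrictions on $G'$, and used ray class fields to give examples in which $G'$ is abelian of arbitrarily large exponent. They left open the question of whether $G'$ can be nonabelian. For odd $p$, Chr\'etien and Matignon \cite{CM} answered this with an example related to the Ree curve. The general problem is to decide which $p$-groups can be found in $G'$. For instance, we know of no earlier examples showing that the derived length of $G'$ is unbounded.

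We solve this problem both for subgroups and for quotients: every finite $p$-group $P$ occurs in both ways. For subgroups the actions can be taken far beyond the threshold $2p/(p-1)$, with $|G|\ge g^{1+c}$ for some $c=c(P)>0$ (Theorem~\ref{power}). Moreover, one finite field suffices for all $P$. If $q=p^n$ with $n\ge25$, then we get curves over $\F_q$ for which $|G|/g$ and $|X(\F_q)|/g$ are at least $\frac13p^{-8}\sqrt q$ (Theorem~\ref{fixed}). For quotients we get $|G|/g\to\infty$ (Theorem~\ref{quot}), and for odd $p$ we show that no bound $|G|\ge g^{1+c}$ can hold for all $P$ with the same $c$ (Proposition~\ref{sharp}). We do not determine which groups are isomorphic to $G'$ itself, nor the best value of $c(P)$.

Our curves are defined by chains of equations $y^q-y=tx^{p^k}$. Equations of this shape, with $k$ fixed, are closely related to the towers of Garcia and Stichtenoth \cite{GS} and of Bassa, Beelen, Garcia and Stichtenoth \cite{BBGS}. We let $k$ vary along the chain. The genus stays small as long as every $k$ is close to $n/2$, while the variation makes the Galois group very large.

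In what follows $\F$ denotes an algebraic closure of $\F_p$. Curves are smooth, projective and geometrically connected, and ramification groups are numbered as in \cite[IV]{Se}.

\section{Big actions}

This section collects the facts about $p$-covers of the affine line that we will need.

\begin{lemma}\label{hurwitz}
Let $X\to\PP^1$ be a Galois cover of curves over $\F$ whose group $G$ is a $p$-group and which is unramified outside $\infty$. Then $\infty$ is totally ramified, and the genus $g$ of $X$ satisfies
\[\frac{2g-1}{|G|}=\int_0^\infty\left(1-\frac1{|G^u|}\right)du-1.\]
\end{lemma}

\begin{proof}
A proper inertia subgroup would lie in a normal subgroup of index $p$, which would give a connected unramified cover of $\PP^1$ of degree $p$. Hence $\infty$ is totally ramified. The exponent of the different is
\[\sum_{i\ge0}(|G_i|-1)=|G|-1+|G|\int_0^\infty\left(1-\frac1{|G^u|}\right)du,\]
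so the claim follows from the Riemann--Hurwitz formula.
\end{proof}

The following results are due to Lehr and Matignon \cite{LM} and to Matignon and Rocher \cite[\S\S2, 5]{MR}. They are used only in Section~\ref{quotients}.

\begin{prop}\label{known}
Let $(X,G)$ be a big action.
\begin{enumerate}[(a)]
\item $G$ fixes a point of $X$ and acts freely on its complement. The second lower ramification group at this point is $G_2=G'$, and $X/G'$ has genus $0$.
\item If $p$ is odd and $G'$ is cyclic then $|G'|=p$.
\end{enumerate}
\end{prop}

\section{Chains of Artin--Schreier extensions}

Let $n\ge2$ and set $q=p^n$. We attach a cover of $\PP^1$ to each word with letters in $\Z/n\Z$, and we bound its genus.

\begin{definition}
A \emph{chain} is a word $w=w_1w_2\cdots w_N$ with $N\ge2$, $w_j\in\Z/n\Z$, and $w_{j-1}\ne w_j$. For $2\le j\le N$ let $k_j$ be the least positive residue of $w_{j-1}-w_j$, and set $k_1=k_2$. The \emph{gap} of $w$ is
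\[\kappa=\min_j\,\min\{k_j,\,n-k_j\}.\]
\end{definition}

Let $w$ be a chain. Set $y_{ii}=1$ for $0\le i\le N$. For $0\le i<j\le N$ let $y_{ij}$ be the unique element of $t\F_q[[t]]$ such that
\begin{equation}\label{chain}
y_{ij}^q-y_{ij}=t\,y_{i,j-1}^{p^{k_j}}.
\end{equation}
Let $M_w$ be the field generated over $\F_q(t)$ by all the $y_{ij}$. The elements $y_{j-1,j}$ are all equal to the same root $y$ of $y^q-y=t$.

Write $U_m(\F_q)$ for the group of $m\times m$ upper unitriangular matrices. Set $U=U_{N+1}(\F_q)$, with rows and columns indexed by $0,\dots,N$, and let $E_{ij}$ denote the matrix units. For $a\in\F_q$ put
\[D(a)=\sum_{j=1}^Na^{p^{w_j}}E_{j-1,j}.\]

\begin{prop}\label{galois}
The field $M_w$ is the function field of a curve $X_w$ over $\F_q$, and $M_w/\F_q(t)$ is Galois.
\begin{enumerate}[(a)]
\item The Galois group can be identified with a subgroup $G_w\le U$. The first superdiagonals of the elements of $G_w$ are precisely the matrices $D(a)$ with $a\in\F_q$.
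\item The cover $X_w\to\PP^1$ is unramified outside $\infty$, totally ramified at $\infty$, and completely split at $0$. In particular, $|X_w(\F_q)|\ge|G_w|+1$.
\item The ring of functions on $(X_w)_{\F}$ which are regular away from $\infty$ is $\OO=\F[t][y_{ij}:i<j]$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose integers $e_j\ge0$ with $e_1\equiv-w_1\pmod n$ and $e_j=e_{j-1}+k_j$. Then $e_j\equiv-w_j\pmod n$ for all $j$. In an algebraic closure of $\F_q(t)$, let $Z$ be the unitriangular matrix with entries $z_{ij}=y_{ij}^{1/p^{e_j}}$ for $i<j$. Then (\ref{chain}) says that
\[Z^{(q)}=Z\Phi,\qquad\Phi=I+\sum_{j=1}^Nt^{1/p^{e_j}}E_{j-1,j},\]
where $Z^{(q)}$ is the matrix of $q$th powers of the entries of $Z$.

An automorphism $\sigma$ of the algebraic closure over $\F_q(t)$ fixes $\Phi$. Hence $A_\sigma=\sigma(Z)Z^{-1}$ satisfies $A_\sigma^{(q)}=A_\sigma$, and so lies in $U$. It follows that $\sigma(y_{ij})$ is an $\F_q$-linear combination of the $y_{hj}$ with $i\le h\le j$. The equations (\ref{chain}) are separable, so $M_w/\F_q(t)$ is Galois, and $\sigma\mapsto A_\sigma^{-1}$ embeds its Galois group in $U$. The first superdiagonal of $A_\sigma$ is $D(\sigma(y)-y)$. Since $Y^q-Y-t$ is irreducible, $\sigma(y)-y$ takes every value in $\F_q$. This proves (a).

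Since $M_w\subset\F_q((t))$, the constant field of $M_w$ is $\F_q$ and $0$ splits completely. The equations (\ref{chain}) define a finite \'etale $\F[t]$-algebra, and $\OO$ is one of its factors. Hence $\OO$ is finite, \'etale over $\F[t]$, and integrally closed. Together with Lemma~\ref{hurwitz} this gives (b) and (c).
\end{proof}

We bound the genus without computing any ramification breaks, by finding a disc on which the Taylor series of the $y_{ij}$ converge. The idea of measuring ramification by the size of such a disc is familiar from the work of Abbes and Saito \cite{AS}. The essential point here is that the bound does not depend on $N$.

\begin{theorem}\label{genus}
Let $w$ be a chain with gap $\kappa$. Then the genus $g$ of $X_w$ satisfies
\[2g-1\le\frac{3\,|G_w|}{p^\kappa-1}.\]
\end{theorem}

\begin{proof}
Let $M=\F M_w$ and let $L$ be the completion of $M$ at the place over $\infty$. Fix an absolute value on $L$, and set $T=|t|>1$ and $R=p^\kappa$. Each exponent $r=p^{k_j}$ satisfies $R\le r\le q/R$.

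We first claim that $|y_{ij}|\le T^{2/q}$. This is clear for $j=i$. If it holds for $y_{i,j-1}$ then
\begin{equation}\label{small}
|y_{i,j-1}^r|\le T^{2/R}.
\end{equation}
Hence the right side of (\ref{chain}) has absolute value at most $T^2$, and the claim holds for $y_{ij}$.

Since $M/\F(t)$ is separable there is a unique $\F$-algebra homomorphism $\theta:M\to L[[\tau]]$ such that $\theta(t)=t+\tau$ and $\theta(f)\equiv f\pmod\tau$ for all $f$. It satisfies
\[\theta(f)\equiv f+\frac{df}{dt}\,\tau\pmod{\tau^2}.\]
Set $\epsilon=T^{-1/(R-1)}$ and $\rho=\epsilon T^{-2/R}$. Let $A$ be the ring of series $\sum c_h\tau^h\in L[[\tau]]$ with $|c_h|\rho^h\to0$. This ring is complete for the multiplicative norm $\|\sum c_h\tau^h\|=\max|c_h|\rho^h$.

We show by induction on $j$ that $\delta_{ij}=\theta(y_{ij})-y_{ij}$ lies in $A$ and satisfies $\|\delta_{ij}\|\le\epsilon$. We have $\delta_{ii}=0$. For $j>i$, equation (\ref{chain}) gives $\delta_{ij}^q-\delta_{ij}=\beta$, where
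\[\beta=\tau\,y_{i,j-1}^r+(t+\tau)\,\delta_{i,j-1}^r,\qquad r=p^{k_j}.\]
By (\ref{small}) and the inductive hypothesis,
\[\|\beta\|\le\max\{\rho T^{2/R},\,T\epsilon^R\}=\epsilon<1.\]
Since $\delta_{ij}$ and $\beta$ have no constant term we have $\delta_{ij}=-\sum_{h\ge0}\beta^{q^h}$. This series converges in $A$ to an element of norm at most $\epsilon$, which completes the induction. By Proposition~\ref{galois}(c) we get $\theta(\OO)\subset A$.

Let $f\in\OO$ and write
\[\prod_{\sigma\in G_w}(Y-\sigma(f))=Y^d+a_1Y^{d-1}+\dots+a_d,\qquad a_h\in\F[t].\]
There is only one place over $\infty$, so $|\sigma(f)|=|f|$ for all $\sigma$. Hence $\|\theta(a_h)\|\le|a_h|\le|f|^h$. Since $\theta(f)$ is a root of the monic polynomial with coefficients $\theta(a_h)$, it follows that $\|\theta(f)\|\le|f|$. Looking at the coefficient of $\tau$ we get
\begin{equation}\label{cauchy}
\rho\,|df/dt|\le|f|.
\end{equation}

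By the Riemann--Roch theorem we may choose $f\in\OO$ whose pole order is prime to $p$. Let $\pi$ be a uniformizer of $L$. Then $|df/d\pi|=|f|/|\pi|$, so (\ref{cauchy}) gives $|dt/d\pi|\ge\rho/|\pi|$. The divisor of $dt$ is supported at $\infty$, so $|dt/d\pi|=|\pi|^{2g-2}$. Thus $|\pi|^{2g-1}\ge\rho$. Since $|\pi|=T^{-1/|G_w|}$, we conclude that
\[\frac{2g-1}{|G_w|}\le\frac1{R-1}+\frac2R\le\frac3{R-1}.\qedhere\]
\end{proof}

\begin{cor}\label{big}
Let $w$ be a chain with gap $\kappa\ge4$ such that $G_w$ is nonabelian. Then $(X_w,G_w)$ is a big action, and $|G_w|\ge\frac13p^\kappa g$.
\end{cor}

\begin{proof}
A $p$-group which acts faithfully on a curve of genus $0$ or $1$ and fixes a point is abelian or has order at most $24$. Since $|G_w|\ge q\ge2^8$, we have $g\ge2$. Therefore
\[|G_w|\ge\tfrac13(p^\kappa-1)(2g-1)\ge\tfrac12(p^\kappa-1)g\ge\tfrac13p^\kappa g>4g.\qedhere\]
\end{proof}

\section{Subgroups of derived subgroups}

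We now choose $w$ so that $G_w'$ is large. For $h\ge1$ let $U^{(h)}$ be the subgroup of $U$ consisting of the matrices whose first $h-1$ superdiagonals vanish. A \emph{factor} of a word is a nonempty string of consecutive letters. A subset $S\subset\Z/n\Z$ is a \emph{Sidon set} if the differences $x-x'$, for ordered pairs of distinct elements of $S$, are all distinct.

\begin{definition}
The \emph{accessible} factors of $w$ are defined recursively. Every letter of $w$ is accessible. A factor $uv$ is accessible if $u$ and $v$ are accessible and $vu$ is not a factor of $w$.
\end{definition}

\begin{prop}\label{lie}
Let $w$ be a chain whose letters lie in a Sidon set $S$, and let $J\ge2$. Assume that every factor of $w$ of length at least $J$ is accessible and occurs only once in $w$. Then $U^{(J)}\le G_w'$.
\end{prop}

\begin{proof}
Let $\uu=\bigoplus_h\uu_h$ be the algebra of strictly upper triangular matrices over $\F_q$, graded by superdiagonals. Then $U^{(h)}/U^{(h+1)}\cong\uu_h$, and the group commutator induces the Lie bracket. Let $\hh=\bigoplus_h\hh_h$ be the Lie subalgebra over $\F_p$ generated by the $D(a)$. By Proposition~\ref{galois}(a), for $h\ge2$ the image of $G_w'\cap U^{(h)}$ in $\uu_h$ contains $\hh_h$. By descending induction on $h$, it therefore suffices to show that $\hh_h=\uu_h$ for $h\ge J$.

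This can be checked after extending scalars. There is an isomorphism of $\F_q$-algebras
\[\F_q\otimes_{\F_p}\uu\longrightarrow\prod_{s\in\Z/n\Z}\uu,\qquad c\otimes B\longmapsto(cB^{(p^s)})_s.\]
Let $E^s_{ij}$ be the matrix units of the $s$th component, and for $\nu\in\Z/n\Z$ set
\[D_\nu=\sum_{w_j+s=\nu}E^s_{j-1,j},\]
where the sum is over pairs $(j,s)$. Then $1\otimes D(a)$ maps to $\sum_\nu a^{p^\nu}D_\nu$. The Moore determinant of an $\F_p$-basis of $\F_q$ is nonzero, so every $D_\nu$ lies in $\F_q\otimes\hh$.

For a word $u=u_1\cdots u_h$ set $D_u=D_{u_1}\cdots D_{u_h}$, and let $u+s$ be the word obtained by adding $s$ to each letter. Then $D_u$ is the sum of the $E^s_{i,i+h}$ over all $(i,s)$ such that $(w_{i+1}\cdots w_{i+h})+s=u$. Suppose that the letters of $u$ lie in $S$ and are not all equal. Since $S$ is a Sidon set, no other translate of $u$ has all its letters in $S$. Hence for every $s$ we have
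\begin{equation}\label{occur}
D_{u+s}=\sum_{w_{i+1}\cdots w_{i+h}=u}E^s_{i,i+h}.
\end{equation}

If $uv$ is a factor of $w$ and $vu$ is not, then (\ref{occur}) applies to $vu$ and gives $D_{vu+s}=0$. Thus $[D_{u+s},D_{v+s}]=D_{uv+s}$. It follows by induction that $D_{u+s}\in\F_q\otimes\hh$ for every accessible $u$ and every $s$. If $h\ge J$ and $u=w_{i+1}\cdots w_{i+h}$, then by hypothesis $u$ is accessible and $D_{u+s}=E^s_{i,i+h}$. These elements span $\F_q\otimes\uu_h$.
\end{proof}

\begin{lemma}\label{embed}
Let $P$ be a $p$-group of order $m$. If $N\ge(m-1)J$ then $P$ embeds in $U^{(J)}$.
\end{lemma}

\begin{proof}
The regular representation of $P$ over $\F_p$ embeds $P$ in $U_m(\F_p)$. The elements of $U$ whose off-diagonal entries are supported on the rows and columns $0,J,\dots,(m-1)J$ form a subgroup of $U^{(J)}$ isomorphic to $U_m(\F_q)$.
\end{proof}

We first let $q$ grow, which allows us to use a chain without repeated letters.

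\begin{theorem}\label{power}
Let $N\ge2$. There is a constant $C=C(p,N)>0$ such that for all sufficiently large powers $q$ of $p$ there is a big action $(X,G)$ over $\F_q$ with
\[G'=U^{(2)}\le U_{N+1}(\F_q),\qquad|G|=q^{1+N(N-1)/2},\qquad|G|\ge C\,g^{1+1/(N^2-N+1)}.\]
In particular, for every $p$-group $P$ of order $m>1$ there are big actions of arbitrarily large genus such that $P$ embeds in $G'$ and $|G|\ge g^{1+1/(4m^2)}$.
\end{theorem}

\begin{proof}
Set $h=\lfloor n/2\rfloor-2^{N+1}$. Let $w_j=2^j$ for $j$ even and $w_j=h+2^j$ for $j$ odd. The integers $2^j-2^i$ with $i\ne j$ are distinct. Hence for large $n$ the integers $w_j-w_i$ with $i\ne j$ are distinct and have absolute value less than $n/2$. Thus the letters of $w$ form a Sidon set. The gap satisfies $\kappa\ge h-2^N$.

Since the letters of $w$ are distinct, every factor occurs once and is accessible. Proposition~\ref{lie} gives $U^{(2)}\le G_w'$, and the reverse inclusion is clear. By Proposition~\ref{galois}(a) we get $|G_w|=q^d$ with $d=1+N(N-1)/2$. Corollary~\ref{big} shows that the action is big and that $g\le C_1q^{d-1/2}$, with $C_1$ depending only on $p$ and $N$. Since $2d-1=N^2-N+1$, this gives the stated bound.

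For the last claim take $N=2m-2$ and apply Lemma~\ref{embed}. We have $N^2-N+1<4m^2$. Also $g\to\infty$ as $q\to\infty$, because the number of automorphisms of a curve of genus $g\ge2$ is bounded in terms of $g$.
\end{proof}

When $q$ is fixed there are only $n$ letters, so a long chain must repeat them. It turns out that five letters are enough.

\begin{theorem}\label{fixed}
Let $q=p^n$ with $n\ge25$, and let $P$ be any finite $p$-group. Then there is a big action $(X,G)$, defined over $\F_q$, such that $P$ embeds in $G'$ and
\[|X(\F_q)|>|G|\ge\tfrac13\,p^{-8}\sqrt q\;g.\]
\end{theorem}

\begin{proof}
Set $h=\lfloor(n-9)/2\rfloor\ge8$, and consider the letters
\[\mathsf a=0,\qquad\mathsf x=1,\qquad\mathsf y=3,\qquad\mathsf b=h,\qquad\mathsf c=h+4.\]
Their positive differences are
\[1,\ 2,\ 3,\ 4,\ h-3,\ h-1,\ h,\ h+1,\ h+3,\ h+4.\]
These are distinct and less than $n/2$, so the five letters form a Sidon set in $\Z/n\Z$.

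Choose $l$ with $2^l\ge3|P|$. For $\xi=(\xi_1,\dots,\xi_l)\in\{\mathsf x,\mathsf y\}^l$ define
\[C_\xi=\mathsf b\,\xi_1\,\mathsf b\,\xi_2\cdots\mathsf b\,\xi_l,\qquad B_\xi=\mathsf a\,C_\xi\,C_\xi\,\mathsf c.\]
We call the $B_\xi$ \emph{blocks}. They have length $\Lambda=4l+2$. List the blocks in any order as $B_1,\dots,B_{2^l}$, and let $w$ be their concatenation, so that $N=2^l\Lambda$. The letters of $w$ alternate between $\{\mathsf a,\mathsf x,\mathsf y\}$ and $\{\mathsf b,\mathsf c\}$. Hence $w$ is a chain with gap
\[\kappa\ge h-3\ge\max\{5,\,\tfrac n2-8\}.\]

The letter $\mathsf a$ occurs only at the start of a block, and $\mathsf c$ only at the end. Thus each block occurs exactly once as a factor of $w$. Furthermore, only $\mathsf c$ can precede $\mathsf a$, and only $\mathsf a$ can follow $\mathsf c$. We use these facts to show that the following factors are accessible.

\begin{enumerate}[(i)]
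\item \emph{Proper prefixes of blocks.} Let $u\nu$ be such a prefix, with $u$ nonempty and $\nu$ a letter. Then $\nu\ne\mathsf c$ and $u$ begins with $\mathsf a$, so $\nu u$ is not a factor. The claim follows by induction on the length.
\item \emph{Proper suffixes of blocks.} Let $\nu v$ be such a suffix. Then $\nu\ne\mathsf a$ and $v$ ends with $\mathsf c$, so $v\nu$ is not a factor. Again we use induction.
\item \emph{Blocks.} Write $B_\xi=uv$ with $u=\mathsf aC_\xi$ and $v=C_\xi\mathsf c$. An occurrence of $vu=C_\xi\mathsf{ca}C_\xi$ would force two consecutive blocks to be equal to $B_\xi$.
\item \emph{Products $B_i\cdots B_j$ with $i<j$.} Use induction on $j$, with $u=B_i\cdots B_{j-1}$ and $v=B_j$. In $vu$ the block $B_j$ precedes $B_i$, so $vu$ is not a factor.
\item \emph{Factors $uB_i$ and $B_i\cdots B_jv$, where $u$ is a proper suffix and $v$ a proper prefix of a block.} The word $B_iu$ is not a factor because $u$ does not begin with $\mathsf a$. The word $vB_i\cdots B_j$ is not a factor because $v$ does not end with $\mathsf c$.
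\end{enumerate}

A factor of length at least $3\Lambda$ contains two complete blocks. It therefore occurs only once, and has the form $(uB_i)(B_{i+1}\cdots B_jv)$ with $j>i$, where $u$ and $v$ are empty or as in (v). Both parts are accessible. Interchanging them puts $B_{i+1}$ before $B_i$, so the whole factor is accessible.

Proposition~\ref{lie} now gives $U^{(3\Lambda)}\le G_w'$. Since $N\ge3\Lambda|P|$, Lemma~\ref{embed} shows that $P$ embeds in $G_w'$. The remaining claims follow from Corollary~\ref{big} and Proposition~\ref{galois}(b).
\end{proof}

By the Drinfeld--Vl\u adu\c t bound, $|X(\F_q)|\le(\sqrt q-1+o(1))g$ as $g\to\infty$. Thus for large $P$ the lower bound in Theorem~\ref{fixed} is best possible up to a factor depending only on $p$. The theorem also has a local consequence.

\begin{cor}
Let $P$ be a finite $p$-group and let $q=p^n$ with $n\ge25$. Then $\F_q((1/t))$ has a totally ramified Galois $p$-extension whose group contains $P$, and whose upper ramification breaks all lie in the interval $[1,\,1+12p^8/\sqrt q\,]$.
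\end{cor}

\begin{proof}
Complete the cover from Theorem~\ref{fixed} at $\infty$, and let $b$ be the largest upper break. Since $G$ is a $p$-group we have $G^1=G$. Hence Lemma~\ref{hurwitz} gives
\[\frac{2g-1}{|G|}\ge-\frac1{|G|}+\frac{b-1}2,\]
so $b-1\le4g/|G|$.
\end{proof}

\section{Quotients of derived subgroups}\label{quotients}

To obtain prescribed quotients we start with a $P$-cover of the affine line and take the compositum of its translates. This is a nonabelian counterpart of the use of translation-invariant ray class fields in \cite{MR}. The initial cover comes from Saltman's generic extension \cite{Sa}, in the form given by Elder and Keating \cite[\S3]{EK}.

\begin{prop}\label{saltman}
Let $P$ be a group of order $p^m$ which is minimally generated by $r$ elements. There are polynomials $\Delta_i\in\F_p[Y_1,\dots,Y_{i-1}]$ for $1\le i\le m$, and a set $\Sigma$ of $r$ indices with $\Delta_i=0$ for $i\in\Sigma$, which have the following property. Let $K$ be a field of characteristic $p$, and let $a_1,\dots,a_m\in K$ be such that the $a_i$ with $i\in\Sigma$ are $\F_p$-linearly independent modulo $\{z^p-z:z\in K\}$. Then the equations
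\[\alpha_i^p-\alpha_i=\Delta_i(\alpha_1,\dots,\alpha_{i-1})+a_i\]
define a Galois extension of $K$ with group $P$.
\end{prop}

\begin{theorem}\label{quot}
Let $P$ be a nontrivial finite $p$-group of nilpotency class $c$. Then there are a constant $\gamma>0$ and big actions $(X,G)$ of arbitrarily large genus such that $P$ is a quotient of $G'$ and
\[|G|\ge g\cdot\exp\bigl(\gamma(\log g)^{1/c}\bigr).\]
\end{theorem}

\begin{proof}
Choose distinct integers $u_i\ge5$ which are prime to $p$. Apply Proposition~\ref{saltman} with $a_i=x^{u_i}$, over both $\F_p(x)$ and $\F(x)$. We get a $P$-extension $E/\F(x)$ which is unramified outside $\infty$ and which descends to a $P$-extension of $\F_p(x)$. Each subextension of degree $p$ is given by $z^p-z=f$, where $f$ is a nonzero $\F_p$-linear combination of the $x^{u_i}$ with $i\in\Sigma$. Hence each of these subextensions has genus at least $2$. Let $b$ be the largest upper break of $E/\F(x)$ at $\infty$.

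Let $q=p^n$, and let $M$ be the compositum of the translates of $E$ under $x\mapsto x+a$ for $a\in\F_q$. Let $X$ be the curve with function field $M$. Then $M/\F(x^q-x)$ is Galois, and its group $G$ is an extension of $\F_q$ by $H=\Gal(M/\F(x))\le P^q$. The upper numbering passes to quotients, so $H^u$ is trivial for $u>b$. Lemma~\ref{hurwitz} gives $g\le b|H|$, and hence
\begin{equation}\label{ratio}
|G|/g\ge q/b.
\end{equation}
Thus $(X,G)$ is a big action for large $n$.

We have $G'\le H$, and $M^{G'}$ has genus $0$ by Proposition~\ref{known}(a). By L\"uroth's theorem, $M^{G'}$ contains no subextension of $E/\F(x)$ of degree $p$. Therefore $M^{G'}\cap E=\F(x)$, so $G'$ maps onto $P$.

It remains to bound $g$ in terms of $n$. Let $e$ be the exponent of $P$. The compositum of the translates over $\F_q(x)$ has Galois group of exponent dividing $e$, so its constant field is contained in $\F_{q^e}$. Hence $M/\F(x)$ descends to an $H$-extension of $\F_{q^e}(x)$. Each of its subextensions of degree $p$ is given by $z^p-z=f$ with $f\in\F_{q^e}[x]$ of degree at most $b$. Over $\F$ the constant term of $f$ can be removed, so $H$ is generated by $d\le ben$ elements. Since $H$ has class at most $c$ and exponent dividing $e$, we get $|H|\le e^{d+d^2+\dots+d^c}$. Thus $\log g=O(n^c)$, and the theorem follows from (\ref{ratio}).
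\end{proof}

Large cyclic quotients of $G'$ do restrict the size of $G$:

\begin{prop}\label{sharp}
Let $p$ be odd and let $(X,G)$ be a big action such that $G'$ has a cyclic quotient of order $p^{2r}$, with $r\ge1$. Then $|G|\le6g\,(2g+1)^{1/r}$.
\end{prop}

\begin{proof}
Let $W=\Hom(G',\Q/\Z)$, and let $W_0$ be the group of elements of $p^{2r-2}W$ which are killed by $p^2$. By decomposing $W$ into cyclic factors we see that $|W_0|^r\le|W|$. Since $G'=G_2$, the Riemann--Hurwitz formula for $X\to X/G'$ gives $2g-2\ge|G'|-3$. Hence $|W_0|\le(2g+1)^{1/r}$.

By hypothesis there is $\psi\in W_0$ of order $p^2$. Let $S$ be its stabilizer in $G$ and let $K=\ker\psi$. Then $G'\le S$, $K$ is normal in $S$, and $[G:S]\le|W_0|$. The curve $Y=X/K$ is a totally ramified cyclic cover of $X/G'\cong\PP^1$ of degree $p^2$, whose first break is at least $2$. Thus the intermediate curve has positive genus, and $Y$ has genus $g_Y\ge2$.

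Suppose that $(Y,S/K)$ is a big action. The derived subgroup of $S/K$ is contained in $G'/K$, and the quotient of $Y$ by it has genus $0$. It is therefore equal to $G'/K\cong\Z/p^2\Z$, which contradicts Proposition~\ref{known}(b). Hence $|S/K|\le3g_Y\le6(g_Y-1)$. Since $|K|(g_Y-1)\le g-1$, we get $|S|\le6g$, and the proposition follows.
\end{proof}

\section{Unitriangular examples}

\begin{example}
Let $p$ be any prime and let $q=p^{25}$. Take $w=(0,8,1,12)$. Its letters lie in the Sidon set from the proof of Theorem~\ref{fixed}, and $(k_2,k_3,k_4)=(17,7,14)$, so $\kappa=7$. The function field of $X_w$ is given by
\begin{gather*}
y^q-y=t,\\
y_{02}^q-y_{02}=ty^{p^{17}},\qquad y_{13}^q-y_{13}=ty^{p^7},\qquad y_{24}^q-y_{24}=ty^{p^{14}},\\
y_{03}^q-y_{03}=ty_{02}^{p^7},\qquad y_{14}^q-y_{14}=ty_{13}^{p^{14}},\qquad y_{04}^q-y_{04}=ty_{03}^{p^{14}}.
\end{gather*}
The letters of $w$ are distinct, so $G_w'=U^{(2)}\le U_5(\F_q)$ by Proposition~\ref{lie}. This group is nonabelian, since $I+E_{02}$ and $I+E_{24}$ do not commute. We have $|G_w|=q^7$, and $|G_w|\ge\frac13p^7g$ by Corollary~\ref{big}. In particular, this gives an explicit big action with nonabelian derived subgroup in characteristic $2$.
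\end{example}

\begin{example}
Let $d\ge1$ and apply Theorem~\ref{power} with $N=2^d$. Since $[U^{(h)},U^{(h)}]=U^{(2h)}$, the group $G'=U^{(2)}$ has derived length exactly $d$. For large $q$ we get big actions with $|G|\ge g^{1+4^{-d}}$. We do not know how close this exponent is to the best possible one for derived length $d$.
\end{example}

\end{document}
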